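\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title[On the quasilinearity of $\omega$-primality]{On a direct proof of the quasilinearity of $\omega$-primality in numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barron, O'Neill and Pelayo proved that in a numerical monoid with smallest generator $n_1$, the $\omega$-primality function satisfies $\omega(n) = \omega(n - n_1) + 1$ beyond an explicit bound.  In this paper, we derive their theorem from the definition of $\omega$ and one observation about deleting the smallest term of a long sum.  The proof of the recurrence uses no bullets, cover maps or Ap\'ery sets.  It also gives a smaller bound, which is sharp for every monoid generated by two consecutive integers.
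\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In a numerical monoid $S = \langle n_1, \ldots, n_k \rangle$, an element $n$ can divide a sum of irreducible elements without dividing any one summand.  The $\omega$-primality invariant $\omega(n)$ records how many summands one may have to keep in order to preserve divisibility by $n$.  Like several other factorization invariants, it is irregular for small $n$ and predictable for large $n$; see the survey~\cite{survey}.

O'Neill and Pelayo~\cite{quasi} showed that $\omega(n) = \omega(n - n_1) + 1$ for all sufficiently large~$n$, where $n_1$ is the smallest generator.  The growth rate $1/n_1$ was found independently by Garc\'ia-Garc\'ia, Moreno-Fr\'ias and Vigneron-Tenorio~\cite{asymp}, and O'Neill~\cite{hilbert} later recovered eventual quasilinearity from Hilbert functions.  The closest work to ours is that of Barron, O'Neill and Pelayo~\cite{dynamic}, who proved the recurrence for every $n$ above
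$$N_0 = \frac{F(S) + n_2}{n_2/n_1 - 1},$$
a bound small enough to be reached by their dynamic algorithm.  Their proof expresses $\omega(n)$ as the largest length of a bullet, describes bullets using Ap\'ery sets, and transports bullets between $n - n_1$ and $n$ using cover maps.

None of these three steps is needed.  A long sum of irreducible elements is divisible by~$n$ exactly when deleting its smallest term leaves a sum divisible by $n - n_1$, and the recurrence follows on substituting this fact into the definition of $\omega$.

In Section~\ref{s:background}, we fix notation and state the theorem of~\cite{dynamic} (Theorem~\ref{t:known}).  Section~\ref{s:main} contains the entire proof, which lowers the bound for the recurrence by $n_1^2/(n_2 - n_1)$ (Theorem~\ref{t:main}).  The remaining sections are supplementary.  Section~\ref{s:sharp} shows that the bounds are sharp (Proposition~\ref{p:sharp}), Section~\ref{s:compute} explains how to compute $\omega$ in linear time without cover maps (Proposition~\ref{p:compute}), and Section~\ref{s:future} poses a question.  Results of~\cite{dynamic} are numbered as in its arXiv version, and none of them is assumed in our proofs.

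\section{Background}\label{s:background}

Throughout, $S = \langle n_1, \ldots, n_k \rangle \subsetneq \NN$ is a numerical monoid with minimal generators $n_1 < n_2 < \cdots < n_k$, which we call \emph{atoms}.  We write $F = F(S) \ge 1$ for its Frobenius number, so every integer larger than $F$ lies in $S$.

\begin{defn}\label{d:list}
A \emph{list} is a finite multiset $L$ of atoms, with \emph{length} $|L|$ and \emph{sum} $\sigma(L)$.  We write $L \sqcup u$ and $L \setminus u$ for the lists obtained by adding and by deleting one copy of an atom $u$.  A positive integer $x$, which need not lie in $S$, \emph{divides} $L$ if $\sigma(L) - x \in S$.
\end{defn}

\begin{defn}\label{d:omega}
For a positive integer $x$, let $\omega(x)$ be the least $m$ such that every list divisible by $x$ has a sublist of length at most $m$ divisible by $x$.
\end{defn}

Enlarging a list preserves divisibility by $x$, and $x$ divides every list of more than $x + F$ atoms.  Hence $\omega(x)$ is finite, and
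\begin{equation}\label{eq:omega}
\omega(x) \le m \iff
\begin{array}{l}
\text{every list of more than $m$ atoms divisible by $x$} \\
\text{has a sublist of exactly $m$ atoms divisible by $x$.}
\end{array}
\end{equation}

\begin{remark}\label{r:atoms}
In \cite[Definition~4.2]{dynamic}, the summands may be arbitrary elements of~$S$.  It is well known that this gives the same function.  Indeed, if $x$ divides a sum of elements of $S$, factor each of them into atoms, select at most $\omega(x)$ of these atoms whose sum $x$ divides, and keep the summands from which they came.
\end{remark}

The theorem we are to prove includes a statement about bullets, so we recall the term.

\begin{defn}\label{d:bullet}
A \emph{bullet} for $x$ is a list $L$ such that $x$ divides $L$ but does not divide $L \setminus u$ for any $u \in L$.  It is \emph{maximal} if $|L| = \omega(x)$.
\end{defn}

\begin{remark}\label{r:bullet}
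Every list divisible by $x$ contains a bullet for $x$, and no proper sublist of a bullet is divisible by $x$.  Thus $\omega(x)$ is the largest length of a bullet for $x$, as in \cite[Proposition~2.10]{monthly}.  We use this only in Sections~\ref{s:sharp} and~\ref{s:compute}.
\end{remark}

\begin{thm}[{\cite[Theorem~6.12]{dynamic}}]\label{t:known}
For each integer $n > N_0$, every maximal bullet for $n$ contains $n_1$, and $\omega(n) = \omega(n - n_1) + 1$.
\end{thm}

\section{Quasilinearity of $\omega$-primality}\label{s:main}

In this section, we prove Theorem~\ref{t:known} in a stronger form.  We start with a lower bound, which is one half of \cite[Lemma~6.11]{dynamic}.

\begin{lemma}\label{l:lower}
For each positive integer $x$, we have $\omega(x) \ge x/n_1$.
\end{lemma}

\begin{proof}
Sufficiently many copies of $n_1$ form a list divisible by $x$.  A sublist divisible by~$x$ has sum at least $x$, and so has length at least $x/n_1$.
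\end{proof}

The next lemma says that the smallest atom of a long list may be treated as though it were $n_1$.

\begin{lemma}\label{l:delete}
Fix an integer $x > n_1F/(n_2 - n_1)$, an atom $u$, and a list $K$ of at least $x/n_1$ atoms, none smaller than $u$.  Then $x$ divides $K$ if and only if $x + n_1$ divides $K \sqcup u$.
\end{lemma}

\begin{proof}
If $u = n_1$, the two conditions are identical.  If $u \ge n_2$, both of them hold, because $\sigma(K) \ge n_2x/n_1 > x + F$ and therefore $\sigma(K) + u > (x + n_1) + F$.
\end{proof}

\begin{thm}\label{t:main}
Fix an integer $n$, and let
$$N_1 = n_1 + \frac{n_1F}{n_2 - n_1} = N_0 - \frac{n_1^2}{n_2 - n_1}.$$
\begin{enumerate}
\item[(a)] If $n > N_1$, then $\omega(n) = \omega(n - n_1) + 1$.
\item[(b)] If $n > N_0$, then every maximal bullet for $n$ contains at least two copies of $n_1$.
\end{enumerate}
In particular, Theorem~\ref{t:known} holds.
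\end{thm}

\begin{proof}
(a) Lemma~\ref{l:delete} applies to $x = n - n_1$.  By Lemma~\ref{l:lower}, both $\omega(x)$ and $\omega(n) - 1$ are at least $x/n_1$.  It therefore suffices to check, using~\eqref{eq:omega}, that
$$\omega(x) \le m \iff \omega(n) \le m + 1 \qquad \text{for each integer } m \ge x/n_1.$$

Suppose $\omega(x) \le m$.  Let $L$ be a list of more than $m + 1$ atoms divisible by $n$, and let $u$ be its smallest atom.  By Lemma~\ref{l:delete}, $x$ divides $L \setminus u$, so $x$ divides some $K \subset L \setminus u$ of length $m$.  By Lemma~\ref{l:delete} again, $n$ divides the sublist $K \sqcup u$ of $L$, which has length $m + 1$.

Suppose $\omega(n) \le m + 1$.  Let $L$ be a list of more than $m$ atoms divisible by $x$.  Then $n$ divides $L \sqcup n_1$, so $n$ divides a sublist of $L \sqcup n_1$ of length $m + 1$.  Deleting the smallest atom of that sublist leaves a sublist of $L$ of length $m$, which $x$ divides by Lemma~\ref{l:delete}.

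(b) A maximal bullet has at least $n/n_1$ atoms by Lemma~\ref{l:lower}.  If at most one of them were $n_1$, then deleting the smallest would leave a list with sum at least
$$n_2(n/n_1 - 1) > n + F,$$
where the inequality is a rearrangement of $n > N_0$.  This shorter list would be divisible by $n$, contrary to the definition of a bullet.
\end{proof}

\begin{cor}\label{c:quasi}
The function $\omega(x) - x/n_1$ is periodic with period $n_1$ on the integers $x > n_1F/(n_2 - n_1)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main}(a) with $n = x + n_1$.
\end{proof}

\begin{example}\label{e:mcnugget}
For $S = \langle 6, 9, 20 \rangle$, we have $F = 43$, $N_0 = 104$ and $N_1 = 92$.  Take $n = 96$ and $x = 90$, and consider a list of at least $16$ atoms.  If its smallest atom is $6$, then deleting that atom lowers the sum by exactly $n - x$.  If not, the other atoms already sum to at least $15 \cdot 9 = 135 > 90 + 43$.  These are the two cases of Lemma~\ref{l:delete}, and they give $\omega(96) = \omega(90) + 1$.
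\end{example}

\begin{remark}\label{r:compare}
The estimate in part~(b) is essentially the one in~\cite{dynamic}, and the idea of passing between $n - n_1$ and $n$ by adding a copy of $n_1$ goes back to~\cite{quasi}.  What differs here is the proof of the recurrence.  In~\cite{dynamic}, it is deduced from the statement on maximal bullets, and the argument draws on Proposition~4.9 and Theorems~4.12, 4.15 and~6.2 of that paper.  Much of this work goes into ensuring that lists remain \emph{minimal} as atoms are added or removed.  Condition~\eqref{eq:omega} asks only for a sublist of the right length, so minimality never has to be checked, and Lemma~\ref{l:delete} supplies both inequalities.  Since part~(a) does not pass through part~(b), it also holds with a smaller bound.
\end{remark}

\section{Sharpness of the bounds}\label{s:sharp}

Neither strict inequality in Theorem~\ref{t:main} can be relaxed in general.

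\begin{prop}\label{p:sharp}
Let $S = \langle a, a + 1 \rangle$ with $a \ge 2$.  Then $N_0$ and $N_1$ are integers, $\omega(N_1) \ne \omega(N_1 - a) + 1$, and some maximal bullet for $N_0$ does not contain $a$.
\end{prop}

\begin{proof}
Here $F = a^2 - a - 1$, so $N_1 = (F + 1)a$ and $N_0 = a^3$.

We first claim that $\omega(qa) = q$ for each integer $q > F$.  Let $L$ be a bullet for $qa$, and let $y = \sigma(L) - qa \in S$.  If $L$ contains both atoms, then neither $y - a$ nor $y - (a + 1)$ lies in $S$, so $y = 0$ and $|L| \le q$.  If $L$ consists of copies of one atom, then again $|L| \le q$, since $qa$ divides the list of $q$ copies of either atom.  The claim follows from Remark~\ref{r:bullet} and Lemma~\ref{l:lower}.

Now, $Fa$ divides every sufficiently long list of copies of $a + 1$, but it does not divide the list of $F$ copies, since $F(a + 1) - Fa = F \notin S$.  Hence
$$\omega(N_1 - a) = \omega(Fa) \ge F + 1 = \omega(N_1).$$
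Finally, $a^2$ copies of $a + 1$ form a bullet for $a^3$, since their sum exceeds $a^3$ by $a^2 \in S$, while deleting one copy reduces the excess to $F$.  This bullet is maximal by the claim.
\end{proof}

\section{Computing $\omega$-primality from factorization lengths}\label{s:compute}

Cover maps also underlie the linear-time algorithm for $\omega$ in \cite[Algorithm~5.6]{dynamic}, and they can be avoided there too.  For $y \in S$, let $A_y$ be the set of atoms $u$ with $y - u \notin S$, and let $Y = \{y \in S : A_y \ne \emptyset\}$.  Each element of $Y$ is at most $F + n_k$.  For $t \in \ZZ$, let $M_y(t)$ be the largest length of a list with atoms in $A_y$ and sum $t$, or $-\infty$ if there is no such list.

The description of bullets below is \cite[Theorem~6.2]{dynamic}, and a formula for $\omega$ in terms of maximum lengths appears in \cite[Section~5]{hilbert}.  We only combine these with the standard knapsack recurrence, which \cite[Section~3]{dynamic} uses for length sets.

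\begin{prop}\label{p:compute}
The bullets for a positive integer $x$ are the lists that, for some $y \in Y$, have sum $x + y$ and atoms in $A_y$.  Consequently,
$$\omega(x) = \max_{y \in Y} M_y(x + y),$$
and $\omega(1), \ldots, \omega(n)$ can be computed in $O\bigl(k|Y|(n + F + n_k)\bigr)$ arithmetic operations.  For fixed $S$, this is linear in $n$.
\end{prop}

\begin{proof}
Given a list $L$, let $y = \sigma(L) - x$.  Definition~\ref{d:bullet} says that $L$ is a bullet exactly when $y \in S$ and each atom of $L$ lies in $A_y$.  Bullets for $x$ are nonempty, so in this case $y \in Y$.  The formula follows from Remark~\ref{r:bullet}.

For each $y \in Y$, we have $M_y(t) = -\infty$ for $t < 0$, $M_y(0) = 0$, and
$$M_y(t) = 1 + \max_{u \in A_y} M_y(t - u) \qquad \text{for } t > 0,$$
as one sees by deleting an atom from a list with sum $t$.  Each value takes $O(k)$ operations, and only those with $t \le n + F + n_k$ are needed.  The sets $Y$ and $A_y$ are read from a membership table for $S \cap [0, F + n_k]$, which takes $O(k(F + n_k))$ operations to build.
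\end{proof}

We have not compared the practical running time of this method with that of the algorithm in~\cite{dynamic}.

\section{Future Work}\label{s:future}

Although $N_1$ is sharp for the family in Proposition~\ref{p:sharp}, the computations reported in~\cite{dynamic} show that quasilinear behavior often begins much earlier.  The proof of Lemma~\ref{l:delete} treats every atom other than $n_1$ as if it were $n_2$, and every integer up to $F$ as if it lay outside $S$.  One can ask when nothing is lost by doing so.

\begin{prob}\label{pr:sharp}
Characterize the numerical monoids for which $\omega(n) \ne \omega(n - n_1) + 1$ at $n = \lfloor N_1 \rfloor$.
\end{prob}

\end{document}
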